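\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\OH}{\hat{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\dx}{\partial_{x}}
\newcommand{\diff}[1]{{\rm Diff}_{#1}({\mathbb C}^{n+1},0)}
\newtheorem*{main}{Main Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title[When formal conjugations extend]
{When formal conjugations extend to the fixed points set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Rib\'on found formally conjugated germs of diffeomorphism that admit no transversally formal conjugation along their fixed points set. We determine all the formal classes of unfoldings of tangent to the identity diffeomorphisms in which this happens, for any number of parameters. A formal class is a single transversally formal class if and only if the non-fibered part of the fixed points set is empty or is a smooth hypersurface transversal to the fibers.

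We also answer in the negative a question of Rib\'on. In every dimension greater than one there are explicit formally conjugated diffeomorphisms, embedded in analytic flows and with a smooth fixed points set, such that every formal conjugation diverges already by restriction to that set.

Keywords: parabolic diffeomorphism, unfolding, formal classification, divergent series.

\section{Introduction}
Formal conjugations between analytic dynamical systems usually diverge, and one wants to know how much analytic information they retain. For tangent to the identity diffeomorphisms of $(\C,0)$ they are asymptotic to analytic conjugations defined in sectors. Related summability properties hold for unfoldings \cite{CR,MS}. When the fixed points are not isolated, one can also ask whether the divergence can be confined to the directions transversal to the fixed points set. This problem was raised by Rib\'on in \cite{Ext}. We determine exactly the formal classes of unfoldings in which this is always possible.

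\subsection{Formal conjugations along fixed points}
Let $n \geq 1$ and consider coordinates $(x,y) \in \C \times \C^{n}$. Denote $\OO=\C\{x,y\}$ and $\OH=\C[[x,y]]$. A formal series, mapping or vector field {\it converges modulo} an ideal $I \subset \OO$ if its components belong to $\OO + I\OH$. It is {\it transversally formal} (t.f.) along a germ of analytic set $V$ if it converges modulo every power of the ideal $I(V)$. Two germs $\varphi,\eta \in \diff{}$ are {\it t.f. conjugated} if $\hat\sigma \circ \varphi = \eta \circ \hat\sigma$ for some formal diffeomorphism $\hat\sigma$ that is t.f. along $Fix(\varphi)$.

An {\it unfolding} is a germ $\varphi(x,y)=(x+f(x,y),y)$, where $f \in \OO$ and $f(0)=\dx f(0)=0$. Unfoldings form a group $\diff{up}$. Suppose $f \neq 0$. An irreducible factor of $f$ is {\it fibered} if it is independent of $x$ up to a unit. Let $g$ be the product of the non-fibered irreducible factors of $f$, each taken once, and let $Z=\{g=0\}$. We define
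\[ \nu(\varphi)=\nu(f)= {\rm ord}_{x=0}\, g(x,0) \in \{0,1,2,\hdots,\infty\}. \]
Thus $\nu=0$ if $Z$ is empty and $\nu=1$ if $Z$ is a graph $x=h(y)$. If $2 \leq \nu<\infty$, generic fibers $y=const$ contain several fixed points. If $\nu=\infty$, then $Z$ contains the fiber $y=0$.

The main theorem of \cite{Ext} says that formal conjugacy does not imply t.f. conjugacy. The examples there lie in the formal class of $\exp(f\dx)$, for $f=x^{a}(x-y_{1})^{b}$ and for $f=(y_{2}-xy_{1})^{c}$. It is also observed in \cite[section 4]{Ext} that a pair of unfoldings can only be an example if $\nu \geq 2$. We prove that this necessary condition is sufficient, for every fixed points set and in every formal class.

\begin{main}
Let $\varphi \in \diff{up} \setminus \{Id\}$. The following properties are equivalent.
\begin{enumerate}
\item $\nu(\varphi) \leq 1$.
\item Every element of $\diff{}$ that is formally conjugated to $\varphi$ is t.f. conjugated to $\varphi$.
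\item Every element of $\diff{up}$ that is formally conjugated to $\varphi$ is t.f. conjugated to $\varphi$.
\end{enumerate}
\end{main}

The conjugations are not required to preserve the parameters. The theorem covers in particular the generic unfolding $(x+y-x^{2},y)$, which is not among the examples of \cite{Ext}. Any germ of hypersurface has, in suitable coordinates, a reduced equation $f$ with $2 \leq {\rm ord}\, f(x,0)<\infty$; in the smooth case take $f=y_{1}-x^{2}$. We obtain:

\begin{cor}
Every germ of hypersurface of $(\C^{n+1},0)$ is the fixed points set of a diffeomorphism whose formal class contains more than one t.f. class.
\end{cor}

\subsection{The action on the fixed points set}
Question 1 of \cite{Ext} asks for much less than formal transversality. Given formally conjugated germs $\varphi_{1},\varphi_{2}$, is there a formal conjugation whose restriction to $Fix(\varphi_{1})$ converges? The answer is affirmative for unfoldings \cite{UPD}, hence for all the examples above. The case $k=0$ of the next theorem shows that it is negative in general.

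\begin{teo}
\label{teo:euler}
Let $1 \leq d \leq n$ and $k \geq 0$. There are time one maps $\varphi_{1},\varphi_{2} \in \diff{}$ of explicit rational vector fields such that:
\begin{enumerate}
\item $Fix(\varphi_{1})=Fix(\varphi_{2})$ is a linear subspace $V$ of dimension $d$;
\item $\varphi_{1}$ and $\varphi_{2}$ are conjugated by a formal diffeomorphism congruent to the identity modulo $I(V)^{k}$;
\item no formal conjugation between them converges modulo $I(V)^{k+1}$.
\end{enumerate}
\end{teo}

The simplest pair is given by the time one maps of
\[ \frac{y}{1+x}\,(x^{2}\dx + y\partial_{y}) \quad {\rm and} \quad y\,(x^{2}\dx + y\partial_{y}). \]
The divergence comes from the Euler series. A similar gap between formal and analytic equivalence occurs for irregular singularities of affine connections on curves \cite{BCT}.

\section{Splitting of a formal class}
The implication $(3) \Rightarrow (1)$ follows from a more precise statement. Fix $0 \neq f \in \OO$ with $f(0)=\dx f(0)=0$, and an integer $k \geq 1$. Let $X=f\dx$ and $\Phi(t,\cdot)=\exp(tX)$. Let $\BB$ be the Banach space of series $\Delta \in \OO$ such that the sum $\|\Delta\|$ of the moduli of their coefficients is finite. For $\Delta \in \BB$ we define
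\[ \varphi_{\Delta}(x,y)=\Phi\big(1+(f^{k}\Delta)(x,y),\,x,y\big). \]
This unfolding is congruent to $\exp(X)$ modulo $f^{k+1}$.

\begin{teo}
\label{teo:split}
Every $\varphi_{\Delta}$ is conjugated to $\exp(X)$ by a formal diffeomorphism congruent to the identity modulo $f$. If $\nu(f) \geq 2$ then:
\begin{enumerate}
\item For $\Delta$ in a residual subset of $\BB$, no formal conjugation between $\varphi_{\Delta}$ and $\exp(X)$ converges modulo $f^{2}$.
\item There is a Cantor set $K \subset \BB$ such that, for $\Delta \neq \Delta'$ in $K$, no formal conjugation $\hat\tau$ between $\varphi_{\Delta}$ and $\varphi_{\Delta'}$ with $y \circ \hat\tau=y$ converges modulo $f^{2}$. If $n=1$, the condition $y \circ \hat\tau=y$ can be dropped.
\end{enumerate}
\end{teo}

So in dimension two the formal class of an unfolding contains either one t.f. class or continuum many. For $n \geq 2$ we prove this count only for conjugations that preserve the parameters. For arbitrary conjugations we get at least two classes.

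\subsection{Outline of the proofs}
The conjugation between $\varphi_{\Delta}$ and $\exp(X)$ is the flow of $X$ at a formal time $\alpha_{\Delta}$. If some conjugation converges modulo $f^{2}$, then $\alpha_{\Delta}$ converges on $Z$ up to a series in $y$. Suppose that this happens for a non-meager set of $\Delta$. Since the jets of $\alpha_{\Delta}$ are polynomial in $\Delta$, we get estimates for the second derivative of $\alpha_{\Delta}$ at $\Delta=0$. This derivative is expressed by the operator $X \coth (X/2)$. A moment inequality, valid whenever $\nu \geq 2$, transfers the estimates to the operator itself. They are incompatible with the poles of $z\coth(z/2)$.

The obstruction is a variant of the one in \cite[theorem 4.1]{Ext}. The use of polynomial families follows P\'erez-Marco \cite{PM} and Rib\'on \cite{NE,Ext}. The idea of recovering a series from its moments, by uniform boundedness and Hilbert matrices, is also Rib\'on's. The new ingredients are the moment inequality for an arbitrary $Z$ and the second variation formula. The latter makes it unnecessary to construct a diffeomorphism with divergent infinitesimal generator first.

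\section{Formal properties of unfoldings}
We use freely that $I\OH \cap \OO=I$ for any ideal $I$ of $\OO$, and that irreducible elements of $\OO$ remain irreducible in $\OH$. The {\it fixed ideal} of $\eta$ is the ideal generated by the components of $\eta-Id$. Formal conjugations match fixed ideals and their radicals. Congruences modulo powers of these ideals are preserved by composition and inversion, so t.f. conjugacy is an equivalence relation.

A germ $\eta$ with unipotent linear part is the exponential of a unique nilpotent formal vector field $\log\eta$. It is the logarithm of the operator $\eta^{*}:b \mapsto b\circ\eta$. Hence $\eta$ and $\log \eta$ have the same formal first integrals, and the components of $\log\eta$ generate the fixed ideal in $\OH$. Conjugating unipotent germs amounts to conjugating their logarithms. For an unfolding, $\log\varphi=\hat{u}\,(x\circ\varphi-x)\dx$ with $\hat{u}$ a unit. See \cite{UPD,NE} for these facts. The next lemma is proved in \cite{UPD} for unfoldings.

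\begin{lem}
\label{lem:log}
Let $\eta \in \diff{}$ be unipotent, with principal fixed ideal $(G) \neq 0$. Then $\log\eta$ is t.f. along $G=0$.
\end{lem}
\begin{proof}
We have $\eta^{*}G=\mu G$, and $\mu(0)=1$ by unipotency. Therefore
\[ (\zeta-\eta^{*})(G^{j}b) \equiv (\zeta-\mu^{j})G^{j}b \pmod{G^{j+1}}. \]
Fix $b \in \OO$ and $l \geq 1$. Dividing successively by $\zeta-\mu^{j}$ for $0 \leq j<l$, we find $c(\zeta,x,y)$, holomorphic near $\{|\zeta-1|=1/2\}\times\{0\}$, such that $(\zeta-\eta^{*})c \equiv b$ modulo $G^{l}$. Let ${\mathfrak m}$ be the maximal ideal. The operator $\eta^{*}$ is unipotent on each finite dimensional space $\OH/((G^{l})+{\mathfrak m}^{N})$, so in that space
\[ (\log\eta)(b)=\frac{1}{2\pi i}\int_{|\zeta-1|=1/2} c(\zeta,x,y)\log\zeta\, d\zeta . \]
The right-hand side is convergent and independent of $N$. Thus the equality holds modulo $G^{l}$.
\end{proof}

The flow of $X=f\dx$ satisfies
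\begin{equation}
\label{equ:flow}
x\circ\Phi=x+tf\,U(t,x,y), \qquad U \in \C[t][[x,y]], \quad U(t,0,0)=1.
\end{equation}
For a formal diffeomorphism $\sigma=(S(x,y),H(y))$ we put $\Omega(\sigma)=\dx S/(f\circ\sigma)$, so that $\sigma^{*}X=\Omega(\sigma)^{-1}\dx$. If $\alpha \in \OH$, then $\Phi(\alpha,\sigma)$ is a formal diffeomorphism of the same type. The identities $\partial_{t}(x\circ\Phi)=f\circ\Phi=f\,\dx(x\circ\Phi)$ give
\begin{equation}
\label{equ:time}
\Omega(\Phi(\alpha,\sigma))=\Omega(\sigma)+\dx\alpha .
\end{equation}
In particular, if $\hat{f} \in f+f^{2}\OH$ then
\begin{equation}
\label{equ:norm}
\alpha=\int_{0}^{x}\left(\frac{1}{\hat{f}}-\frac{1}{f}\right)dx \in \OH
\quad {\rm and} \quad \Phi(\alpha,Id)^{*}X=\hat{f}\dx .
\end{equation}
Together with lemma \ref{lem:log}, this recovers a result of \cite{UPD}. Every unfolding $\varphi \neq Id$ is formally conjugated to $\exp(f\dx)$ for some convergent generator $f$ of its fixed ideal.

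For a formal series $c=\sum c_{\beta}z^{\beta}$ in any number of variables and for $N \geq 1$, we define $|c|_{N}=\sum_{|\beta|\leq N}|c_{\beta}|$. These seminorms are submultiplicative. The series $c$ converges if and only if $|c|_{N}\leq C^{N}$ for some $C$ and all $N$. In that case we can choose $C$ such that $|c^{j}|_{N}\leq C^{N+j}$ for all $j$ and $N$. From now on $C$ denotes a constant that may change from line to line.

The second part of the next lemma is a quantitative form of a theorem of Eakin and Harris \cite{EH}; see also \cite{CC}. We prove it with the substitution used in Tougeron's implicit function theorem.

\begin{lem}
\label{lem:comp}
Let $\pi:(\C^{l},0)\to(\C^{m},0)$ be analytic. There is $C$ such that $|c\circ\pi|_{N}\leq C^{N}|c|_{N}$ for all $c$ and $N$. If $\pi$ has generic rank $m$, there are $A \in {\mathbb N}$ and $C$ such that $|c|_{N}\leq C^{N}|c\circ\pi|_{AN}$ for all $c$ and $N$.
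\end{lem}
\begin{proof}
Choose $0<r\leq 1$ such that the components of $\pi$ satisfy $\sum_{\gamma}|\pi_{i,\gamma}|r^{|\gamma|}\leq 1$. Then $|\pi^{\beta}|_{N}\leq r^{-N}$ for any $\beta$. This proves the first part.

Suppose that the generic rank is $m$. Choose a line $\zeta\mapsto\zeta z^{0}$ on which some $m\times m$ minor of $D\pi$ has finite order $\mu$. By Cramer's rule there is an analytic matrix $R(\zeta)$ with $D\pi(\zeta z^{0})R(\zeta)=\zeta^{\mu}Id$. Taylor's formula gives
\[ \pi(\zeta z^{0}+\zeta^{\mu+1}R(\zeta)w)=\pi(\zeta z^{0})+\zeta^{2\mu+1}(w+\zeta Q(\zeta,w)) \]
with $Q$ analytic. Inverting $z=w+\zeta Q(\zeta,w)$, we get an analytic germ $\kappa(\zeta,z)$ with $\kappa(0)=0$ and $\pi\circ\kappa=\pi(\zeta z^{0})+\zeta^{2\mu+1}z$. The coefficient of $\zeta^{(2\mu+1)|\beta|}z^{\beta}$ in $c\circ\pi\circ\kappa$ is $c_{\beta}$. Take $A=2\mu+2$ and apply the first part to $\kappa$.
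\end{proof}

\section{Existence of transversally formal conjugations}
\begin{pro}
\label{pro:pos}
Let $\varphi \neq Id$ be an unfolding with $\nu(\varphi)\leq 1$. Every $\eta\in\diff{}$ that is formally conjugated to $\varphi$ is t.f. conjugated to $\varphi$.
\end{pro}
For an unfolding $\eta$ this is contained in \cite{Ext}. A general $\eta$ need not preserve an analytic fibration, so we give a complete proof.
\begin{proof}
After a translation $x\mapsto x-h(y)$, the fixed ideal of $\varphi$ is $(F(y)x^{m})$ for some $m\geq 0$. We first show that $\eta$ is t.f. conjugated to an unfolding that embeds in an analytic flow.

By the formal conjugation, the fixed ideal of $\eta$ is principal in $\OH$. By Nakayama's lemma it has a convergent generator, and the formal divisors of this generator are convergent up to units. Hence
\[ \log\eta=G\hat{L}, \quad G=G_{0}G_{1}^{m}, \quad \hat{L}(G_{0})\in(G_{0}), \quad G_{1}(0)=0 \neq \hat{L}(G_{1})(0), \]
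with $G_{0},G_{1}\in\OO$. If $m=0$ we take for $G_{1}$ a suitable linear form. The vector field $\hat{L}$ is t.f. by lemma \ref{lem:log}. Choose convergent vector fields $L_{l}\equiv\hat{L}$ modulo $G^{l}$ for $l\geq 2$. Take analytic coordinates in which $L_{2}=\dx$ and $(G_{1})=(x)$. Since $\dx G_{0}\in(G_{0})$, we have $(G)=(F'(y)x^{m})$ for some $F' \in \C\{y\}$.

Consider the flow box mapping $\hat\rho$ defined by
\[ b\circ\hat\rho=\sum_{j\geq 0}\frac{x^{j}}{j!}(\hat{L}^{j}b)(0,y), \]
and the analogous convergent mappings $\rho_{l}$ associated to $L_{l}$. Both $\hat{L}$ and $L_{l}$ preserve the ideal $(F')$. Thus $\hat{L}^{j}b-L_{l}^{j}b$ is divisible by $(F')^{l}$, and it vanishes on $x=0$ if $j\leq ml$. It follows that $\hat\rho\equiv\rho_{l}$ modulo $G^{l}$. So $\hat\rho$ is t.f. and congruent to $\rho_{2}=Id$ modulo $G^{2}$.

We have $\hat\rho^{*}\log\eta=\hat{G}\dx$, where $\hat{G}=G\circ\hat\rho$ is t.f. and congruent to $G$ modulo $G^{2}$. The operator $\int_{0}^{x}$ preserves the ideals $(F'x^{m})^{l}$, so $\int_{0}^{x}(1/\hat{G}-1/G)dx$ is t.f. By (\ref{equ:norm}), $\eta$ is t.f. conjugated to $\exp(G\dx)$.

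The same argument applies to $\varphi$. It remains to see that two formally conjugated convergent vector fields $Fx^{m}u\dx$ and $F'x^{m}u'\dx$, where $u,u'$ are units, are analytically conjugated. Let $r(y)$ and $r'(y)$ be the residues at $x=0$ of $dx/(x^{m}u)$ and $dx/(x^{m}u')$. A formal conjugation preserves first integrals, so it has the form $(\hat{S},\hat{H}(y))$. Moreover $(\hat{S})=(x)$ if $m\geq 1$. By the invariance of fixed ideals and residues, there is a unit $\hat{W}(y)$ such that
\[ F'\circ\hat{H}=\hat{W}F, \qquad r'\circ\hat{H}=\hat{W}r . \]
Artin's approximation theorem \cite{Artin} gives a convergent solution $(H,W)$ of this system with the same $1$-jet. After the change of coordinates $(x,H(y))$, and absorbing $W$ into $u'$, we have $F'=F$ and $r'=r$. By the classical one-variable normal form with holomorphic parameters, $x^{m}u\dx$ and $x^{m}u'\dx$ are conjugated by an analytic mapping that preserves $y$. This mapping also conjugates their products by $F(y)$.
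\end{proof}

\section{Polynomial families}
We return to the family $\varphi_{\Delta}$. Denote $\NN=\C[[y]]+g\OH$ and
\[ E(z)=\frac{e^{z}-1}{z}, \quad B(z)=\frac{e^{z}}{E(z)}, \quad \Gamma(z)=B(z)+B(-z)=z\coth\frac{z}{2}. \]
The derivation $X$ is nilpotent on every space of jets and preserves the ideals $(f^{i})$. So any power series in $X$ acts on $\OH$ and preserves these ideals. We define
\[ T(\Delta)=f^{k-1}\,\Gamma(X)(f^{k}\Delta). \]

\begin{pro}
\label{pro:family}
There are series $\alpha_{\Delta}\in\OH$, with $\alpha_{0}=0$, such that:
\begin{enumerate}
\item $\hat\sigma_{\Delta}=\Phi(\alpha_{\Delta},Id)$ satisfies $\hat\sigma_{\Delta}\circ\varphi_{\Delta}=\exp(X)\circ\hat\sigma_{\Delta}$.
\item The $N$-jet of $\alpha_{\Delta}$ is a polynomial of degree at most $N$ in finitely many coefficients of $\Delta$.
\item The part $Q(\Delta)$ of $\alpha_{\Delta}$ that is homogeneous of degree $2$ in $\Delta$ satisfies
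\[ Q(\Delta_{1}+\Delta_{2})-Q(\Delta_{1})-Q(\Delta_{2})\equiv\int_{0}^{x}\Delta_{1}T(\Delta_{2})\,dx \pmod{\NN}. \]
\end{enumerate}
\end{pro}
\begin{proof}
Let $h=f^{k}\Delta$. By the group law of the flow, (1) holds if $\alpha_{\Delta}\circ\varphi_{\Delta}-\alpha_{\Delta}=-h$. We have $b\circ\varphi_{\Delta}=\sum_{i}(1+h)^{i}X^{i}(b)/i!$ for any $b$. In terms of $\psi=X(\alpha_{\Delta})$ the equation therefore reads
\[ E(X)\psi=-h-\sum_{l\geq 1}\frac{h^{l}}{l!}X^{l-1}e^{X}\psi . \]
It is solved by $\psi=\sum_{i\geq 1}\psi_{i}$, where
\[ \psi_{1}=-E(X)^{-1}h, \qquad \psi_{i}=-E(X)^{-1}\sum_{l=1}^{i-1}\frac{h^{l}}{l!}X^{l-1}e^{X}\psi_{i-l} \quad (i\geq 2). \]
The series $\psi_{i}$ belongs to $(f^{i})$. Each of its coefficients is a homogeneous polynomial of degree $i$ in finitely many coefficients of $\Delta$. Denote $J(b)=\int_{0}^{x}(b/f)dx$ for $b\in(f)$, and define $\alpha_{\Delta}=J(\psi)$. This gives (1). It also gives (2), since $J(\psi_{i})$ has order at least $i$.

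If $b\in(f)$ then $J(Xb)=b-b(0,y)\in\NN$. Hence
\[ Q(\Delta)=J\big(E(X)^{-1}(h\,B(X)h)\big)\equiv J(h\,B(X)h) \pmod{\NN}. \]
Let $h_{j}=f^{k}\Delta_{j}$. Integration by parts takes the form
\[ h_{2}X^{i}h_{1}-h_{1}(-X)^{i}h_{2}=X\Big(\sum_{l=0}^{i-1}(-1)^{l}(X^{l}h_{2})(X^{i-1-l}h_{1})\Big). \]
The sums in parentheses belong to $(f)$ and tend to $0$ in the Krull topology as $i \to \infty$. Thus $J(h_{2}B(X)h_{1})\equiv J(h_{1}B(-X)h_{2})$. The left-hand side of (3) is then congruent to $J(h_{1}\Gamma(X)h_{2})$, as claimed.
\end{proof}

\section{Multiple fixed points and bad position}
In this section $\nu(f)\geq 2$. We first parametrize $Z$ in a way that covers both geometrical configurations.

\begin{lem}
\label{lem:param}
There are analytic germs $\xi_{0},\xi_{1}$ with values in $\C$ and $p$ with values in $\C^{n}$, depending on $(s,w)\in\C\times\C^{n}$ and vanishing at $0$, with the following properties. The generic rank of $p$ is $n$, we have $g(\xi_{1},p)=0$, and $\xi_{1}-\xi_{0}=s^{a}u$ for some $a\geq 1$ and some unit $u$. Moreover, one of the following holds:
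\begin{enumerate}
\item[(I)] $g(\xi_{0},p)=0$;
\item[(II)] $\xi_{0}=0$ and $p(s,0)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $\nu<\infty$. Up to a unit, $g$ is a reduced Weierstrass polynomial of degree at least $2$. Choose a line $\C y^{0}$ on which its discriminant is not identically zero. By Puiseux's theorem, for some $q$ the series $g(x,s^{q}y^{0})$ has two distinct simple roots $r_{0},r_{1}\in s\C\{s\}$. Let $a$ be the order of $r_{1}-r_{0}$ and let $\mu_{i}$ be the order of $\dx g(r_{i},s^{q}y^{0})$. Fix $b>\max(a,\mu_{0},\mu_{1})$ and put $p=s^{q}y^{0}+s^{2b}w$. Then
\[ g(r_{i}+s^{b}z,p)=s^{b+\mu_{i}}\big(u_{i}(s)z+s^{b-\mu_{i}}R_{i}(s,w,z)\big), \]
where $u_{i}$ is a unit and $R_{i}$ is analytic. The implicit function theorem gives a zero $z=z_{i}(s,w)$. The germs $\xi_{i}=r_{i}+s^{b}z_{i}$ satisfy (I).

Suppose $\nu=\infty$. Some irreducible component $Z_{1}$ of $Z$ contains the line $\ell=\{y=0\}$. Let $\rho:\tilde{Z}\to Z_{1}$ be a resolution of singularities \cite{Hir}. Since $\rho$ is proper and onto, some point of $\rho^{-1}(0)$ lies in the closure of $\rho^{-1}(\ell\setminus\{0\})$. Take local coordinates at that point. The curve selection lemma gives an analytic arc $\gamma$ through it such that, after reparametrization, $\rho(\gamma(s))=(s^{a},0)$. Define
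\[ (\xi_{1},p)(s,w)=\rho(\gamma(s)+s^{a}w). \]
This mapping is congruent to $(s^{a},0)$ modulo the ideal $s^{a}(w)$. The vector field $\dx$ is generically transversal to the non-fibered component $Z_{1}$, so $y\circ\rho$ and $p$ have generic rank $n$. Hence (II) holds.
\end{proof}

Let $\Sigma$ be the set of analytic diffeomorphisms $\sigma=(S(x,y),H(y))$ such that $(f\circ\sigma)=(f)$ and $\Omega(\sigma)-1/f\in\OO$.

\begin{pro}
\label{pro:obs}
Let $\hat\tau$ be a formal diffeomorphism that converges modulo $f^{2}$ and satisfies $\hat\tau\circ\varphi_{\Delta}=\varphi_{\Delta'}\circ\hat\tau$. Then there is $\sigma\in\Sigma$ such that $y\circ\sigma=y\circ\hat\tau$ and $\alpha_{\Delta}-\alpha_{\Delta'}\circ\sigma\in\OO+\NN$.
\end{pro}
\begin{proof}
The components of $H=y\circ\hat\tau$ are first integrals of $\varphi_{\Delta}$, so they do not depend on $x$. They converge modulo $f$, and $f(\xi_{1},p)=0$. Hence $H\circ p$ converges, and $H$ converges by lemma \ref{lem:comp}.

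Choose $S\in\OO$ congruent to $x\circ\hat\tau$ modulo $f^{2}$, and let $\sigma=(S,H)$. Both $\varphi_{\Delta}$ and $\varphi_{\Delta'}$ have fixed ideal $(f)$. Thus $(f\circ\hat\tau)=(f)$, and then $(f\circ\sigma)=(f)$. By the formal implicit function theorem, the equation
\[ \beta\, U(\beta,\sigma)=(x\circ\hat\tau-S)/(f\circ\sigma) \]
has a solution $\beta\in(f)$. By (\ref{equ:flow}) this means that $\hat\tau=\Phi(\beta,\sigma)$.

Both $\hat\sigma_{\Delta}$ and $\hat\sigma_{\Delta'}\circ\hat\tau=\Phi(\alpha_{\Delta'}\circ\hat\tau+\beta,\sigma)$ pull $X$ back to $\log\varphi_{\Delta}$. Equation (\ref{equ:time}) yields
\[ \dx(\alpha_{\Delta}-\alpha_{\Delta'}\circ\hat\tau-\beta)=\Omega(\sigma)-1/f . \]
The left-hand side is in $\OH$ and the right-hand side is a quotient of convergent series, so both are in $\OO$. We conclude by integrating, since $\beta$ and $\alpha_{\Delta'}\circ\hat\tau-\alpha_{\Delta'}\circ\sigma$ belong to $(f)$.
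\end{proof}

The next lemma is only needed for part (2) of theorem \ref{teo:split}.

\begin{lem}
\label{lem:finite}
The elements of $\Sigma$ with a given $H$ fall into finitely many congruence classes modulo $g$. If $n=1$, only finitely many $H$ occur.
\end{lem}
\begin{proof}
Let $Z_{1}$ be an irreducible component of $Z$. Let $\rho$ be the germ of a resolution of $Z_{1}$ at a point over $0$, with local coordinates $z$. The series $f(x,H\circ y\circ\rho(z))$ is not zero, and $x-S\circ\rho(z)$ is one of its irreducible factors. So there are finitely many possibilities for $S\circ\rho$, that is, for $S_{|Z_{1}}$. This proves the first assertion.

Let $n=1$, so that $\nu<\infty$. Consider the residues of $dx/f$ at the $\nu$ points of $Z$ over a small $y\neq 0$. Their elementary symmetric functions are meromorphic in $y$, and they are $H$-invariant by the definition of $\Sigma$. A non-constant meromorphic germ has a finite stabilizer in ${\rm Diff}(\C,0)$. It therefore suffices to show that the residues are unbounded.

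After a ramification $y=s^{q}$ we have $f=s^{c}u\prod_{i}(x-r_{i}(s))^{l_{i}}$, where $u$ is a unit and the $r_{i}$ are distinct. Let $d=\sum l_{i}\geq 2$, and let $a\geq 1$ be the least order of the differences $r_{i}-r_{1}$. Put $x=r_{1}+s^{a}z$. As $s\to 0$, the form $s^{c+a(d-1)}dx/f$ tends to $dz/P(z)$, where $P$ is a polynomial of degree $d$ with at least two distinct roots. This limit has a nonzero residue. Otherwise its primitive would be a rational function of degree at most $d-2$ with multiplicity $d-1$ at infinity. Hence the residues of $dx/f$ are unbounded.
\end{proof}

\section{Proof of the main theorem}
For $\alpha\in\OH$ we define the seminorms
\[ \|\alpha\|_{N}=\min\{|\alpha-b|_{N} : b\in\NN\}. \]
They depend only on the $N$-jet of $\alpha$. If $\alpha\in\OO+\NN$, then $\|\alpha\|_{N}\leq C^{N}$ for some $C$ and all $N$. The next two propositions are proved in sections \ref{sec:mom} and \ref{sec:T}.

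\begin{pro}
\label{pro:mom}
Suppose $\nu(f)\geq 2$. There are $A\in{\mathbb N}$ and $C$ such that, for all $v\in\OH$ and $N\geq 1$,
\[ |v|_{N}\leq C^{N}\max_{0\leq j\leq AN}\Big\|\int_{0}^{x}x^{j}v\,dx\Big\|_{AN}. \]
\end{pro}

\begin{pro}
\label{pro:T}
There is no constant $C$ such that $|T(\Delta)|_{N}\leq C^{N}\|\Delta\|$ for all $\Delta\in\BB$ and $N\geq 1$.
\end{pro}

\begin{lem}
\label{lem:baire}
Suppose $\nu(f)\geq 2$. For any $\beta\in\OH$ and $C_{0}\geq 1$, the set
\[ \{\Delta\in\BB : \|\alpha_{\Delta}-\beta\|_{N}\leq C_{0}^{N} \ {\rm for \ all} \ N\geq 1\} \]
is closed and has empty interior.
\end{lem}
\begin{proof}
It is closed by proposition \ref{pro:family}(2). Suppose that it contains a ball with center $\Delta_{0}$, and let $\|\Delta\|\leq 2$. The $N$-jet of $\alpha_{\Delta_{0}+\lambda(\Delta-\Delta_{0})}-\beta$ is a polynomial of degree at most $N$ in $\lambda$. Its seminorm is at most $C_{0}^{N}$ on a disc centered at $0$ whose radius is independent of $N$ and $\Delta$. We bound its coefficients by Cauchy's inequalities and evaluate at $\lambda=1$. This gives $\|\alpha_{\Delta}-\beta\|_{N}\leq C^{N}$ for all $\|\Delta\|\leq 2$.

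Cauchy's inequality for $\lambda\mapsto\alpha_{\lambda\Delta}-\beta$ now gives $\|Q(\Delta)\|_{N}\leq C^{N}$ for $\|\Delta\|\leq 2$. By proposition \ref{pro:family}(3) with $\Delta_{1}=x^{j}$, and by the linearity of $T$,
\[ \Big\|\int_{0}^{x}x^{j}T(\Delta)\,dx\Big\|_{N}\leq C^{N}\|\Delta\| \]
for all $j$, $N$ and $\Delta$. Proposition \ref{pro:mom} implies $|T(\Delta)|_{N}\leq C^{N}\|\Delta\|$. This contradicts proposition \ref{pro:T}.
\end{proof}

\begin{proof}[Proof of theorem \ref{teo:split}]
The first assertion follows from proposition \ref{pro:family}(1) and (\ref{equ:flow}). Suppose that a conjugation between $\varphi_{\Delta}$ and $\varphi_{0}=\exp(X)$ converges modulo $f^{2}$. Then $\alpha_{\Delta}\in\OO+\NN$ by proposition \ref{pro:obs}. Such $\Delta$ form a meager set, by lemma \ref{lem:baire} with $\beta=0$. This proves (1).

Consider the elements of $\Sigma$ with $H=Id$, or all of $\Sigma$ if $n=1$. By lemma \ref{lem:finite} they have a finite set $\Sigma_{0}$ of representatives modulo $g$. The class of $\alpha_{\Delta'}\circ\sigma$ modulo $\NN$ depends only on $\sigma$ modulo $g$. So, by proposition \ref{pro:obs}, any pair $(\Delta,\Delta')$ that admits a conjugation of the kind excluded in (2) belongs to
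\[ R=\bigcup_{\sigma\in\Sigma_{0},\ C_{0}\in{\mathbb N}}
\{(\Delta,\Delta') : \|\alpha_{\Delta}-\alpha_{\Delta'}\circ\sigma\|_{N}\leq C_{0}^{N} \ {\rm for \ all} \ N\geq 1\}. \]
Each set in this union is closed. It has empty interior, by lemma \ref{lem:baire} applied with $\Delta'$ fixed. Thus $R$ is meager in $\BB\times\BB$. Mycielski's theorem \cite{Myc} states that, for a meager binary relation on a complete separable metric space without isolated points, there is a Cantor set whose distinct points are unrelated. This proves (2).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Proposition \ref{pro:pos} is $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is obvious. Suppose $\nu(\varphi)\geq 2$. Choose a generator $f$ of the fixed ideal of $\varphi$ such that $\varphi$ is formally conjugated to $\exp(f\dx)$. By theorem \ref{teo:split}(1), the formal class of $\varphi$ contains two unfoldings that are not t.f. conjugated to each other. One of them is not t.f. conjugated to $\varphi$, so (3) fails.
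\end{proof}

\section{The moment inequality}
\label{sec:mom}
\begin{proof}[Proof of proposition \ref{pro:mom}]
We use the notation of lemma \ref{lem:param}. All constants are independent of $v$, $N$ and $j$. Define
\[ V(t,s,w)=v(\xi_{0}+t(\xi_{1}-\xi_{0}),p), \qquad m_{j}(s,w)=\int_{0}^{1}t^{j}V\,dt . \]
The coefficient in $V$ of a monomial of degree at most $N$ in $(s,w)$ is a polynomial of degree at most $N$ in $t$. In particular $m_{j}$ is well defined. We have
\begin{equation}
\label{equ:D}
D_{j}:=\int_{\xi_{0}}^{\xi_{1}}(x-\xi_{0})^{j}v(x,p)\,dx=(s^{a}u)^{j+1}m_{j}.
\end{equation}

Let $A_{0}$ be the integer that lemma \ref{lem:comp} associates to $p$. Fix $N$, consider $A_{0}N\leq j\leq(A_{0}+1)N$, and put $M=N+a(j+1)$. Then $j\leq M\leq A_{1}N$, where $A_{1}=1+a(A_{0}+2)$. Denote
\[ \epsilon=\max_{0\leq i\leq A_{1}N}\Big\|\int_{0}^{x}x^{i}v\,dx\Big\|_{A_{1}N}. \]
For $0\leq i\leq j$ we can write
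\[ \int_{0}^{x}x^{i}v\,dx\equiv b_{i}(x,y)+c_{i}(y) \pmod{g}, \qquad |b_{i}|_{M}\leq\epsilon . \]
We claim that $D_{j}$ is congruent modulo $(w)^{N+1}$ to a series $D_{j}'$ with $|D_{j}'|_{M}\leq C^{N}\epsilon$.

In case (I) the terms $c_{i}$ cancel and
\[ D_{j}=\sum_{i=0}^{j}\binom{j}{i}(-\xi_{0})^{j-i}\big(b_{i}(\xi_{1},p)-b_{i}(\xi_{0},p)\big). \]
By the first part of lemma \ref{lem:comp} we can take $D_{j}'=D_{j}$.

In case (II) we have $D_{j}=b_{j}(\xi_{1},p)+c_{j}\circ p$. By (\ref{equ:D}) the order of $D_{j}$ is greater than $A_{0}N$. Both parts of lemma \ref{lem:comp} then give
\[ |c_{j}|_{N}\leq C^{N}|c_{j}\circ p|_{A_{0}N}, \qquad
|c_{j}\circ p|_{A_{0}N}=|b_{j}(\xi_{1},p)|_{A_{0}N}\leq C^{N}\epsilon . \]
Let $c_{j}'$ be the Taylor polynomial of degree $N$ of $c_{j}$. Since $p(s,0)=0$, the series $(c_{j}-c_{j}')\circ p$ belongs to $(w)^{N+1}$. So $D_{j}'=b_{j}(\xi_{1},p)+c_{j}'\circ p$ satisfies the claim.

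By (\ref{equ:D}), the coefficients of $m_{j}$ of degree at most $N$ are coefficients of $u^{-j-1}D_{j}'$ of degree at most $M$. Hence
\[ |m_{j}|_{N}\leq C^{N}\epsilon \quad {\rm for} \quad A_{0}N\leq j\leq(A_{0}+1)N . \]
Let $P(t)$ be the coefficient in $V$ of a monomial of degree at most $N$ in $(s,w)$. Expanding $\overline{P}$ in powers of $t$, we obtain
\[ 2^{-A_{0}N}\int_{1/2}^{1}|P|^{2}dt\leq\int_{0}^{1}t^{A_{0}N}\overline{P}P\,dt\leq C^{N}\epsilon\,|P|_{N}. \]
The orthonormal Legendre polynomials of $[1/2,1]$ of degree at most $N$ have coefficients bounded by $C^{N}$. Expanding $P$ in that basis gives $|P|_{N}^{2}\leq C^{N}\int_{1/2}^{1}|P|^{2}dt$. Therefore $|P|_{N}\leq C^{N}\epsilon$. Summing over the monomials, $|V|_{N}\leq C^{N}\epsilon$.

Finally, the mapping $(t,s,w)\mapsto(\xi_{0}+t(\xi_{1}-\xi_{0}),p)$ has generic rank $n+1$. Lemma \ref{lem:comp} gives $|v|_{N}\leq C^{N}|V|_{A_{2}N}$ for some $A_{2}$. The proposition follows with $A=A_{1}A_{2}$.
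\end{proof}

\section{The operator $T$}
\label{sec:T}
\begin{proof}[Proof of proposition \ref{pro:T}]
Give weight $1$ to $x$ and weight $2$ to each $y_{i}$. Let $f_{0}$ be the part of $f$ of lowest weight $d$. We have $d\geq 2$, since $f(0)=\dx f(0)=0$. By the Leibniz rule,
\[ f^{k-1}X^{i}(f^{k}\Delta)=\sum_{j=0}^{i}a_{ij}\,\dx^{j}\Delta, \qquad a_{jj}=f^{2k-1+j}. \]
Here $a_{ij}$ is a sum of products of $2k-1+i$ factors $f$ that carry $i-j$ derivatives in total. Its terms thus have weight at least $d(2k-1+j)+(d-1)(i-j)$. Write $\Gamma(z)=\sum\Gamma_{i}z^{i}$. Then $T=\sum_{j}a_{j}\dx^{j}$, where
\[ a_{j}=\sum_{i\geq j}\Gamma_{i}a_{ij}=\Gamma_{j}f_{0}^{2k-1+j}+{\rm terms\ of\ higher\ weight}. \]

Suppose that the constant $C$ exists, and take $\Delta=e^{\lambda x}$. Since $\|e^{\pm\lambda x}\|=e^{|\lambda|}$, we get
\[ \Big|\sum_{j}a_{j}\lambda^{j}\Big|_{N}=|e^{-\lambda x}T(e^{\lambda x})|_{N}\leq C^{N}e^{2|\lambda|}. \]
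Cauchy's inequality on $|\lambda|=j$ yields $|a_{j}|_{N}\leq C^{N}e^{2j}j^{-j}$ for $j \geq 1$. Choose a point $z^{0}$ of the unit polydisc with $f_{0}(z^{0})\neq 0$, and take $N=d(2k-1+j)$. Monomials of weight $N$ have degree at most $N$, so
\[ |\Gamma_{j}|\,|f_{0}(z^{0})|^{2k-1+j}\leq|a_{j}|_{N}\leq C^{d(2k-1+j)}e^{2j}j^{-j}. \]
Hence $\Gamma$ is entire. This is false, because $\Gamma$ has a pole at $2\pi i$.
\end{proof}

\section{Divergence on the fixed points set}
We prove theorem \ref{teo:euler}. In this section $(x,y)\in\C^{2}$, $k\geq 0$ and $q=k+1$. Define
\[ L=x^{2}\dx+y\partial_{y}, \qquad X_{1}=\frac{y^{q}}{1+xy^{k}}\,L, \qquad X_{2}=y^{q}L . \]
Both $X_{1}$ and $X_{2}$ are nilpotent, and their time one maps have fixed points set $y=0$. The kernel of $L$ in $\C[[x,y]][1/(xy)]$ is $\C$. Indeed, $L(\sum c_{j}(x)y^{j})=0$ means that $x^{2}c_{j}'+jc_{j}=0$ for all $j$. For $j\neq 0$, comparing orders gives $c_{j}=0$.

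\begin{lem}
\label{lem:cent}
Every formal diffeomorphism $(P,Q)$ that preserves $X_{2}$ converges.
\end{lem}
\begin{proof}
We have $X_{2}(Q)=Q^{q+1}$ and $X_{2}(P)=P^{2}Q^{q}$. The first equation shows that $y$ divides $Q$, so $Q=yU$ with $U$ a unit. It also shows that $Q^{-q}-y^{-q}$ is in the kernel of $L$. Thus $U^{-q}=1+cy^{q}$ for some $c \in \C$, and $U$ converges.

The two equations now read $L(\log U)=U^{q}-1$ and $L(P)=P^{2}U^{q}$. Restricting the last one to $x=0$ and comparing orders in $y$, we get $P(0,y)=0$. So $P/x$ is a unit. Then $1/P-1/x+\log U$ is in the kernel of $L$. It is a constant, and $P$ converges.
\end{proof}

\begin{proof}[Proof of theorem \ref{teo:euler}]
Suppose first $n=d=1$, and let $\varphi_{j}=\exp(X_{j})$. The Euler series ${\mathcal E}=\sum_{j\geq 0}j!\,x^{j+1}$ satisfies $x^{2}{\mathcal E}'-{\mathcal E}=-x$. Put $W=1+qy^{k}{\mathcal E}(x)$ and
\[ \hat\sigma=(P,Q)=\left(\frac{x}{1+(x/q)\log W},\ yW^{-1/q}\right). \]
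From $Q^{-q}=y^{-q}+q{\mathcal E}/y$ we get $X_{2}(Q^{-q})=-q(1+xy^{k})$, that is, $X_{1}(Q)=Q^{q+1}$. We also have $1/P=1/x-\log(Q/y)$ and $L(1/x)+L(y)/y=0$. Therefore $X_{1}(1/P)=-Q^{q}$, that is, $X_{1}(P)=P^{2}Q^{q}$. So $\hat\sigma\circ\varphi_{1}=\varphi_{2}\circ\hat\sigma$, and $\hat\sigma\equiv Id$ modulo $y^{k}$.

If $k=0$, then $P=x/(1+x\log(1+{\mathcal E}))$. If $k\geq 1$, then $P\equiv x-x^{2}{\mathcal E}y^{k}$ modulo $y^{k+1}$. In both cases $\hat\sigma$ does not converge modulo $y^{k+1}$. By lemma \ref{lem:cent}, any other formal conjugation is $\rho\circ\hat\sigma$ with $\rho$ analytic. Hence it does not converge modulo $y^{k+1}$ either.

In general, add coordinates $t\in\C^{d-1}$ and $u\in\C^{n-d}$, and let $\varphi_{j}$ be the time one map of $X_{j}+\sum_{i}u_{i}\partial_{u_{i}}$. Its fixed points set is $V=\{y=0,\ u=0\}$, and $\hat\sigma\times Id$ satisfies (2).

Let $\hat\tau$ be any formal conjugation, and restrict it to the invariant plane $\Pi=\{t=0,\ u=0\}$. The series $(t_{i}\circ\hat\tau)_{|\Pi}$ are first integrals of $L$ that vanish at $0$, so they are zero. The operator $\exp(X_{1})^{*}$ multiplies the series $(u_{i}\circ\hat\tau)_{|\Pi}$ by $e$. Since this operator is unipotent on jets, these series are zero too. Thus $\hat\tau$ restricts to a formal diffeomorphism of $\Pi$ that conjugates $\exp(X_{1})$ and $\exp(X_{2})$. This restriction does not converge modulo $y^{k+1}$. Hence $\hat\tau$ does not converge modulo $I(V)^{k+1}$.
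\end{proof}

\end{document}
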